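\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Cascades of nucleation in a multicomponent vapor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decay of a metastable vapor with any number of components and nucleation channels is studied in the limit of high activation barriers. Under explicit conditions on a limiting problem, the process is proved to split into separate stages. The number of droplets and the duration of every nucleation burst are found with vanishing relative error. Old droplets compensate the depletion of the vapor, which changes the known formula for secondary nucleation by an unbounded factor. The number of bursts is not limited by the number $l$ of components: a mixture with $2l-1$ channels and classical barriers can have $2^l-1$ of them.
\end{abstract}

PACS: 64.60.Qb; 64.70.Fx; 05.20.Dd

Keywords: Multicomponent condensation; Secondary nucleation; Rule of stages; Vapor depletion

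\section{Introduction}

A supersaturated mixture can usually form droplets of several sorts. The corresponding channels of nucleation draw on the same vapor, so they cannot be treated separately. A kinetic theory has to say in what order the channels act, for how long, and how many droplets each produces.

For one channel the answer is known. The nucleation period reduces to a universal integral equation \cite{K93}. A high barrier analysis of the one component case is given in \cite{FN}, the relaxation of droplet composition is studied in \cite{KLS}, and later multicomponent work is reviewed in \cite{SK}.

Kurasov \cite{K03} gave an approximate description of several channels, including secondary nucleation after the first droplets have stopped growing. Two points of that theory need revision. First, the old droplets are assumed not to react to the consumption of vapor by the new ones. But old droplets have a far larger total surface, and they return substance to the vapor as soon as it is depleted. Second, it is asserted that $l$ components allow at most $l$ separate nucleation processes. This overlooks that a new phase can evaporate an old one and so release a component already consumed.

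A succession of phases is familiar as Ostwald's rule, with the lowest barrier acting first \cite{ST}. For polymorphs of one substance, the control of supersaturation by a dissolving phase is treated in \cite{CD}, and the induction time of the next phase in \cite{SC}. Multistage separation of mixtures appears in simulations \cite{Mao,BO}. The state reached at infinite time by the two component Becker--D\"oring equations is determined in \cite{Sch}. We know of no earlier proof of formulas for the droplet numbers along a multicomponent sequence, and of no example of a sequence of exponential length. Both are given here, in statements (E) and (F).

The physical assumptions are those of \cite{K03}. The system is closed, isothermal and uniform, and all quantities refer to unit volume. Nucleation is quasistationary and growth is free molecular. The critical size and the effect of curvature on growth are neglected. As in \cite{K03}, solvability of the kinetic equations is taken as part of the model. Our statements hold for every solution.

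\section{Channels of nucleation}

\subsection{Thermodynamic channels}

The vapor densities are $n_i$, $i=1,\dots,l$, and $\mu_i=\ln n_i$. Initially $n=c$, all $c_i>0$, and there are no droplets. There are $L$ channels, marked by $a,b$.

A droplet of channel $a$ is an ideal solution of finitely many constituents $\alpha\in a$. The formula of a constituent is a nonzero vector $s_\alpha$ of nonnegative integers. If the constituents are the components themselves, we get the ideal or dilute solution of variable composition used in \cite{K03} for secondary nucleation. If there is only one constituent, we get a \emph{narrow} channel of fixed composition. Both kinds may be present together.

With saturation constants $p_\alpha>0$ put
\[
X_\alpha=\frac{e^{s_\alpha\cdot\mu}}{p_\alpha},\qquad
\Delta_a=\ln\sum_{\alpha\in a}X_\alpha,\qquad
y_a=\nabla_\mu\Delta_a=e^{-\Delta_a}\sum_{\alpha\in a}X_\alpha s_\alpha .
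\]
The function $\Delta_a(\mu)$ is convex, and channel $a$ is supersaturated when $\Delta_a>0$. Its droplets are born with zero size at the rate
\[
J_a=K_a(\mu)\exp(-\Lambda F_a(\mu)),\qquad \Lambda\to\infty .
\]
Here $K_a$ is smooth and positive. The barrier $F_a$ is continuous with values in $(0,\infty]$. It is finite and smooth where $\Delta_a>0$ and infinite elsewhere.

\subsection{Kinetic channels}

A droplet contains $\nu_\alpha$ units of constituent $\alpha$. Put $\vartheta=\sum\nu_\alpha$ and $\xi=\nu/\vartheta$. The law of growth and the balance are
\begin{equation}\label{growth}
\dot\nu_\alpha=\beta_\alpha S\,(X_\alpha-\xi_\alpha),\qquad
S=\Big(\sum_\alpha v_\alpha\nu_\alpha\Big)^{2/3},\qquad
n+\sum_{\rm dr}\sum_\alpha\nu_\alpha s_\alpha=c ,
\end{equation}
with positive constants $\beta_\alpha,v_\alpha$. A sum over droplets means an integral over birth times. We call $\sum_\alpha\nu_\alpha s_\alpha$ the content of a droplet. A droplet leaves zero size at birth and is removed if it returns there.

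Below $C$ and $\kappa$ are positive constants independent of $\Lambda$, which may change from line to line. ``Exponentially small'' means $O(e^{-\kappa\Lambda})$. The norm of a vector is the sum of the moduli of its entries.

For the radius $r=(\sum\nu_\alpha/\beta_\alpha)^{1/3}$, summing (\ref{growth}) gives
\begin{equation}\label{radius}
\dot r=\varphi(\xi)\,(e^{\Delta_a}-1),\qquad \kappa\le\varphi=\frac{S}{3r^2}\le C .
\end{equation}
Since $n_i\le c_i$, we always have $r\le Ct$ and $|\dot\nu|\le Ct^2$.

In a constant supersaturated vapor there is a solution of constant composition. Its content at age $\sigma$ is $\lambda_a\sigma^3$, where
\[
\xi_\alpha=\frac{\beta_\alpha X_\alpha}{\beta_\alpha+\omega},\qquad
\lambda_a=\Big(\frac\omega3\Big)^3\Big(\sum v_\alpha\xi_\alpha\Big)^2\sum\xi_\alpha s_\alpha ,
\]
and $\omega>0$ is the unique root of $\sum\xi_\alpha=1$. We need the stability of growth from zero size.

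\begin{itemize}
\item[(A)] {\it Let two droplets of channel $a$ be born together in vapors $\mu(t)$ and $\tilde\mu(t)$, both with $\Delta_a\ge\kappa$. Let $|\mu-\tilde\mu|\le\delta$, and let $\tilde\mu$ have Lipschitz constant $\ell$. If $\ell\sigma$ is small enough, then at age $\sigma$
\[
|\nu-\tilde\nu|\le C\delta\sigma^3 .
\]
If $\tilde\mu$ is constant, the first droplet may instead start with any composition and radius $r_0\le\sigma$. The bound then gains a term $Cr_0\sigma^2$.}
\end{itemize}

\noindent{\bf Proof.} Give each droplet its own time $\zeta=\int S\,dt$, so that $d(\nu_\alpha/\beta_\alpha)/d\zeta=X_\alpha-\xi_\alpha$. Compare them at equal $\zeta$. The constituents with $\nu_\alpha>\tilde\nu_\alpha$ make up at least as large a fraction of the first droplet as of the second. Hence
\begin{equation}\label{contr}
\frac{d}{d\zeta}\sum_\alpha\frac{|\nu_\alpha-\tilde\nu_\alpha|}{\beta_\alpha}\le|X-\tilde X| .
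\end{equation}

Let $\zeta_1\le C\sigma^3$ be the smaller of the two values of $\zeta$ at age $\sigma$, and let $\epsilon=\sup_{\zeta\le\zeta_1}|\nu-\tilde\nu|/\zeta$. Both droplets have $r^3\ge\kappa\zeta$, so their ages $\int d\zeta/S$ at equal $\zeta$ differ by at most $C\epsilon\sigma$. Then (\ref{contr}) gives $\epsilon\le C\delta+C\ell\sigma\epsilon$, so $\epsilon\le C\delta$. Returning to equal ages adds at most $C\sigma^2\cdot\epsilon\sigma$.

In the second case (\ref{contr}) gives $|\nu-\tilde\nu|\le C(r_0^3+\delta\zeta)$. Splitting $\int d\zeta/S$ at $\zeta=r_0^3$ shows that the ages differ by at most $C(r_0+\delta\sigma)$. We conclude as before. $\square$

\subsection{Partial equilibria}

For a set $A$ of channels and total densities $c'$ define
\[
W_A(c')=\max\Big\{c'\cdot\mu-\sum_i e^{\mu_i}:\ \Delta_a(\mu)\le0,\ a\in A\Big\}.
\]
An \emph{equilibrium} of $A$ is a solution of
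\begin{equation}\label{eq}
n+\sum_{a\in A}M_ay_a(\mu)=c',\qquad \Delta_a(\mu)=0\quad(a\in A)
\end{equation}
with amounts $M_a\ge0$. These are sufficient optimality conditions for the strictly concave problem above. Thus the equilibrium value $\mu=\mu_A(c')$ is unique, and $\nabla W_A=\mu_A$.

The equilibrium is \emph{nondegenerate} if the $y_a$ are linearly independent, which requires $|A|\le l$. Let $Y$ have columns $y_a$, and let $H={\rm diag}(n_i)+\sum M_a\nabla^2\Delta_a$. Since $H$ is positive definite, the Jacobian of (\ref{eq}) is then invertible. So $\mu_A$ and $M_a$ are smooth in $c'$ and continue smoothly across $M_a=0$. Differentiation gives
\begin{equation}\label{chi}
\chi_A=\frac{\partial\mu_A}{\partial c'}
=H^{-1}-H^{-1}Y(Y^TH^{-1}Y)^{-1}Y^TH^{-1}.
\end{equation}
This matrix is symmetric and positive semidefinite. Its kernel is spanned by the $y_a$. In particular $\chi_A=0$ when $|A|=l$.

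\section{Evolution of droplets after the end of their nucleation}

The rate $J_a$ changes appreciably when $\mu$ changes by $1/\Lambda$. We must therefore follow the old droplets more accurately than that, even while one sort evaporates completely. The tool is the relative free energy, familiar from the Becker--D\"oring theory \cite{BCP,Sch}.

Fix a family of droplets from the channels of $A$ and call it the \emph{buffer}. Let $R$ be its largest radius and $M_a=\sum\vartheta$ its actual amounts. Let $g(t)$ be the content of all other droplets. A star marks the equilibrium of $A$ at $c'=c-g$. In this section these equilibria stay in a compact nondegenerate set, and sums run over the buffer.

Define
\begin{align}
E&=\sum_i n_i(\mu_i-1)+\sum_{\rm dr}\sum_\alpha\nu_\alpha\ln(p_\alpha\xi_\alpha)-W_A(c')\nonumber\\
&=\sum_i\Big(n_i\ln\frac{n_i}{n_i^*}-n_i+n_i^*\Big)
+\sum_{\rm dr}\sum_\alpha\nu_\alpha\ln\frac{\xi_\alpha}{X_\alpha^*}.\label{E}
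\end{align}
The second form follows from the balance. By (\ref{growth}),
\begin{equation}\label{dE}
\dot E=-D-(\mu-\mu^*)\cdot\dot g,\qquad
D=\sum_{\rm dr}\sum_\alpha S\beta_\alpha(X_\alpha-\xi_\alpha)\ln\frac{X_\alpha}{\xi_\alpha}\ge\frac{\kappa\rho^2}{R},
\end{equation}
where $\rho^2=\sum_{\rm dr}\vartheta|X-\xi|^2$. Put $m=\min_aM_a^*$. For empty $A$ we have $E=0$, and the following statements are trivial.

\begin{itemize}
\item[(B)] {\it For small $E$ one has $|\mu-\mu^*|+|M-M^*|\le C\sqrt E$. If $E/m^2$ is small enough, then $D\ge\kappa mE/R$.}
\end{itemize}

\noindent{\bf Proof.} By (\ref{E}) and Pinsker's inequality, a small $E$ is bounded above and below by constant multiples of
\[
|\mu-\mu^*|^2+\sum_{\rm dr}\vartheta|\xi-X^*|^2 .
\]
The balance gives $\sum(M_a-M_a^*)y_a^*=O(\sqrt E)$. This proves the first claim, and shows that $M_a\ge m/2$ in the second.

Every droplet of channel $a$ satisfies $|e^{\Delta_a}-1|\le|X-\xi|$. Hence the content of that channel is $M_ay_a(\mu)+O(\rho)$, and $|\Delta_a|\le C\rho/\sqrt{M_a}$. Thus the actual $(\mu,M)$ solves (\ref{eq}) with error $O(\rho/\sqrt m)$. The inverse function theorem gives $|\mu-\mu^*|\le C\rho/\sqrt m$. Therefore $E\le C\rho^2/m\le CRD/m$. $\square$

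\begin{itemize}
\item[(C)] {\it Let $m\ge\kappa$, $E(t_1)\le\delta$ and $t|\dot g|\le\epsilon$, with $\delta,\epsilon$ small. Then $E(t)\le\delta(t_1/t)^\kappa+C\epsilon^2$ for $t\ge t_1$.}
\end{itemize}

\noindent{\bf Proof.} From (\ref{dE}), (B) and $R\le Ct$ we get $t\dot E\le-2\kappa E+C\epsilon\sqrt E\le-\kappa E+C\epsilon^2$. $\square$

\medskip
Next we allow a finite withdrawal of substance on a long time scale $T$.

\begin{itemize}
\item[(D)] {\it Let $u=t/T$ range over a bounded interval, let $|T\dot g|\le C$, and let $Z=E+R/T$ be exponentially small initially. Let all equilibrium amounts stay above $\kappa$, with one possible exception: in a fixed neighborhood of some $u_c$, one smoothly continued amount satisfies $dM_a^*/du\le-\kappa$ and $M_a^*(u_c)=0$. After $u_c$ let the star refer to $A'=A\setminus\{a\}$.

Then $Z$ and $\mu-\mu^*$ stay exponentially small. All buffer droplets of channel $a$ have disappeared when $u$ exceeds $u_c$ by an exponentially small quantity.}
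\end{itemize}

\noindent{\bf Proof.} By (\ref{radius}), $\dot R\le C|\mu-\mu^*|$. So
\begin{equation}\label{dZ}
dZ/du\le-TD+C\sqrt E .
\end{equation}
While $E/m^2$ is small, (B) gives
\begin{equation}\label{dZ2}
dZ/du\le-\kappa mET/R+C\sqrt E\le CR/(mT)\le CZ/m .
\end{equation}
If $m\ge\kappa$, Gronwall's inequality finishes the proof.

Before $u_c$ we have $m\ge\kappa(u_c-u)$. Then (\ref{dZ2}) gives $Z\le CZ_0(u_c-u)^{-C_1}$, where $Z_0$ is an exponentially small bound for the initial value. Put $\epsilon=Z_0^{1/(C_1+3)}$. The ratio $E/m^2$ stays small up to $u_c-\epsilon$, where $Z\le\epsilon^2$.

Near this equilibrium consider $\psi(c')=\Delta_a(\mu_{A'}(c'))$. Its derivative along $y_a$ is $y_a\cdot\chi_{A'}y_a>0$. The continued solution of (\ref{eq}) satisfies $\psi(c'-M_a^*y_a)=0$. Hence
\[
\psi(c-g)\le-\kappa x\qquad\mbox{for small }x=u-u_c\ge0 .
\]
In particular $\sum_{\alpha\in a}X^*_\alpha\le1$, so the remaining droplets of $a$ still give nonnegative terms in (\ref{E}). The first claim of (B), with $M_a^*=0$, and the estimate (\ref{dZ}) therefore persist. Also $E$ is continuous at $u_c$. Integrating (\ref{dZ}) from $u_c-\epsilon$, and then using $\rho^2\le CRD$ and the Cauchy inequality, we get
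\[
Z+\int D\,dt\le C(\epsilon+x)^2,\qquad \int_{u_c}^{u_c+x}\rho\,du\le C(\epsilon+x)^{5/2}.
\]

The amounts of $A'$ are bounded below. So the argument of (B) gives
\[
\mu=\mu_{A'}\big(c-g-M_ay_a(\mu)\big)+O(\rho).
\]
Since $M_a\ge0$ and $\psi$ increases along $y_a$, this implies $\Delta_a(\mu)\le-\kappa x+C\rho$. By (\ref{radius}), any surviving buffer droplet of $a$ has
\[
r/T\le C\epsilon^2-\kappa x^2+C(\epsilon+x)^{5/2}.
\]
The right side is negative at $x=C_2\epsilon$ for a large fixed $C_2$ and large $\Lambda$. So no such droplet survives. At that moment $Z\le C\epsilon^2$, and (\ref{dZ2}) applies again with the set $A'$. $\square$

\section{Long nucleation}

\subsection{General features of the cascade}

We now construct a sequence of stages from data that do not contain $\Lambda$. Stage $k$ starts at a \emph{plateau}, the equilibrium $\mu^k$ of a set $A_k$ at totals $c$. Each channel also has an exponent $q_a^k$. It will describe a reserve of about $e^{-\Lambda q_a^k}$ droplets, born earlier but still of negligible content. We begin with $A_0=\emptyset$, $\mu^0=\ln c$ and $q_a^0=\infty$. Put
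\begin{equation}\label{h}
h_k=\min_a\min\big\{F_a(\mu^k)/4,\ q_a^k/3\big\}.
\end{equation}
If $h_k=\infty$, the cascade ends. Otherwise the minimizing channel $b$ is the \emph{leader}, and the stage is called
\begin{itemize}
\item \emph{free}, if the minimum is $F_b/4$ and $|A_k|<l$;
\item \emph{pinned}, if the minimum is $F_b/4$ and $|A_k|=l$;
\item \emph{seeded}, if the minimum is $q_b^k/3$.
\end{itemize}

The \emph{path} of the stage solves the following limiting problem in a time $u$. Droplets of $b$ obey the growth law in (\ref{growth}) in the vapor
\begin{equation}\label{path}
\tilde\mu(u)=\mu_{A(u)}(c-\tilde g(u)),
\end{equation}
where $\tilde g$ is their total content. The set $A(u)$ starts from $A_k$ and loses a channel whenever its amount reaches zero. We then say that the channel is exhausted.

In free and seeded stages a unit number of droplets is born at $u=0$, and we put $u_0=0$. In a pinned stage droplets are born at unit rate until the first exhaustion time $u_0$. Until then $\tilde\mu=\mu^k$ and $\tilde g=\lambda_bu^4/4$. Writing $\lambda_b=\sum_{a\in A_k}\theta_ay_a$, with all values taken at the plateau, we find
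\[
u_0=\min_{\theta_a>0}(4M_a/\theta_a)^{1/4}.
\]

A path defined for all $u\ge0$ tends to the equilibrium of $A_{k+1}=A(\infty)\cup\{b\}$. To see this, consider
\[
\Psi(u)=W_{A(u)}(c-\tilde g)+\sum_{\rm dr}\sum_{\alpha\in b}\nu_\alpha\ln(p_\alpha\xi_\alpha).
\]
It is bounded below and starts at $W_{A_k}(c)$. As in (\ref{dE}), $\Psi'\le-\kappa\rho^2/u$, where $\rho$ now refers to the droplets of $b$. Thus $\Psi$ decreases, strictly at first, and $\rho\to0$ along a sequence $u\to\infty$. The amount of $b$ stays away from zero for large $u$, since otherwise $\Psi$ would approach $W_{A(\infty)}(c)\ge W_{A_k}(c)$. So limit points of the sequence solve (\ref{eq}) for $A_{k+1}$. A limit with $n_i=0$ is excluded, because (\ref{eq}) would give $c_i=0$. By monotonicity,
\begin{equation}\label{descent}
\Psi(\infty)=W_{A_{k+1}}(c)<W_{A_k}(c),
\end{equation}
and (\ref{E}) gives $\tilde\mu(u)\to\mu^{k+1}$.

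The recursion is completed by
\[
f_a^k=\min_{0\le u\le\infty}F_a(\tilde\mu(u)),\qquad
q_a^{k+1}=\begin{cases}\min\{q_a^k,\ f_a^k-h_k\},&\Delta_a(\mu^{k+1})>0,\\ \infty,&\mbox{otherwise.}\end{cases}
\]

For a channel supersaturated at $\mu^k$ define the sensitivity
\begin{equation}\label{gamma}
\gamma_a=-\nabla F_a(\mu^k)\cdot\chi\,\lambda_b ,
\end{equation}
where $\chi$ is the limit of (\ref{chi}) along the path as $u\downarrow u_0$. We call $a$ \emph{quenched} if $\gamma_a>0$ and $F_a(\tilde\mu(u))>F_a(\mu^k)$ for $u_0<u\le\infty$.

A stage is \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] Only one entry attains (\ref{h}). The path exists for all $u$, and none of its droplets disappears. Its equilibria, including the limit, are nondegenerate. Channels are exhausted one at a time with nonzero slope. At $\mu^{k+1}$ all amounts of $A_{k+1}$ are positive and no other channel has $\Delta_a=0$.
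\item[(R2)] In a free or pinned stage, $b$ is quenched and $f_a^k>4h_k$ for $a\ne b$.
\item[(R3)] In a seeded stage, $f_a^k>4h_k$ for all $a$. Also $\Delta_b>0$ along the earlier paths, from a point where the minimum defining $q_b^k$ is attained up to $\mu^k$.
\end{itemize}
The inequalities for $f_a^k$ say that no new burst interrupts the stage.

Two cases are easy to check.

First, let all $\partial F_a/\partial\mu_i<0$. At stage $0$ we have $\chi={\rm diag}(1/c_i)$, and $\tilde g\ne0$ for $u>0$ because $\Psi$ decreases. So every supersaturated channel is quenched. The stage is regular unless the lowest barrier is shared or another channel is exactly saturated at $\mu^1$.

Second, let the leader be narrow. Then $\tilde g=M_bs_b$ and
\begin{equation}\label{narrow}
d\Delta_b/dM_b=-s_b\cdot\chi s_b\le0 .
\end{equation}
By (\ref{radius}) its droplets only grow, and $M_b$ approaches the first zero of $\Delta_b$. The curve traced by the path is thus given by (\ref{eq}) alone. If $F_b$ is a function of $\Delta_b$ with negative derivative, then $b$ is quenched whenever $s_b$ lies outside the span of the remaining $y_a$ from $u_0$ on.

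\subsection{Numbers of droplets and durations of nucleation}

Let $G$ solve the universal equation of one channel decay \cite{K93,K03}, and define $I$ by
\[
G(x)=\int_0^x(x-x')^3e^{-G(x')}dx',\qquad I(z)=\int_0^\infty e^{-zG(x)}dx .
\]
Write $J_a^k=J_a(\mu^k)$ and, in a free stage, $t_*=(\Lambda\gamma_bJ_b^k)^{-1/4}$. Define the time scale $T_k$ and the durations $\tau_a$ by
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\mbox{stage}&T_k&\tau_a\\ \hline
\mbox{free}&\big(I(1)J_b^kt_*\big)^{-1/3}&I(\gamma_a/\gamma_b)\,t_*\\
\mbox{pinned}&(J_b^k)^{-1/4}&u_0\,(J_b^k)^{-1/4}\\
\mbox{seeded}&N^{-1/3}&\Gamma(4/3)\,(\Lambda\gamma_aN)^{-1/3}
\end{array}
\end{equation}
Stage $k$ occupies the interval $\Lambda T_{k-1}\le t\le\Lambda T_k$, with $T_{-1}=0$. In a seeded stage, $N$ is the number of droplets of $b$ present at its beginning.

\begin{itemize}
\item[(E)] {\it Let stages $0,\dots,k$ be regular and let $\Lambda\to\infty$. Then $h_0<\dots<h_k$ and $\Lambda^{-1}\ln T_k\to h_k$. Uniformly on stage $k$,
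\[
\mu(t)-\tilde\mu(t/T_k)\to0 .
\]
At the end of the stage exactly the channels of $A_{k+1}$ have nonvanishing content. The number $N_a^k$ of droplets born in any channel $a$ during the stage satisfies
\begin{equation}\label{log}
\Lambda^{-1}\ln N_a^k\to h_k-f_a^k .
\end{equation}
For every quenched channel, including the leader of a free or pinned stage,
\begin{equation}\label{sharp}
N_a^k=J_a^k\,\tau_a\,(1+o(1)).
\end{equation}}
\end{itemize}

\noindent{\bf Proof.} We use induction on $k$. The induction hypothesis is that stage $k-1$ has been described up to $t_1=UT_{k-1}$ for every fixed $U$, with two further properties at $t_1$:
\begin{itemize}
\item the droplets of $A_k$, taken as the buffer, have $E\le\delta_1$, where $\delta_1$ is arbitrarily small for large $U$ and $\Lambda$;
\item any other channel $a$ has at most $e^{-\Lambda\hat q_a+o(\Lambda)}$ droplets, where $\hat q_a=\min\{q_a^{k-1},f_a^{k-1}-h_{k-1}\}$.
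\end{itemize}
An infinite exponent means that any finite one may be used. For $k=0$ we start at Step 2 with $t_0=0$.

\medskip\noindent{\bf 1. Relaxation to the plateau.}
Regularity of stage $k-1$ gives $\hat q_a>3h_{k-1}$ for $a\notin A_k$, and $F_a(\mu^k)>4h_{k-1}$ for all $a$. Hence $h_k>h_{k-1}$.

Put $t_0=e^{\eta\Lambda}T_{k-1}$, with $0<\eta<h_k-h_{k-1}$. While $\mu$ stays near $\mu^k$, the number of droplets outside the buffer is at most
\[
e^{-\Lambda(3h_{k-1}+\kappa)}+t\,e^{-\Lambda(4h_{k-1}+\kappa)} .
\]
Each contributes at most $Ct^3$ to $|g|+t|\dot g|$. For small $\eta$ the total is exponentially small up to $t_0$. By (B) and (C), $|\mu-\mu^k|\le C\sqrt{\delta_1}$ on $[t_1,t_0]$, and $E(t_0)$ is exponentially small.

Since $\delta_1$ is arbitrary, the convergence to the previous path is uniform up to $t_0$. Integrating $J_a$ gives (\ref{log}) for stage $k-1$. A channel quenched in that stage gains a negligible number after $t_1$, so (\ref{sharp}) extends to the whole stage. This argument uses only the regularity of stage $k-1$.

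By (\ref{radius}), channels with $\Delta_a(\mu^k)<0$ are empty by the time $Ct_1$. So the reserve of every channel is at most $e^{-\Lambda q_a^k+o(\Lambda)}$. In a seeded stage, the droplets born near the point named in (R3) keep growing, by (\ref{radius}) and uniform convergence. They give the matching lower bound for $N$. Thus $\Lambda^{-1}\ln T_k\to h_k$ in all three cases.

Write $T=T_k$. The ratio $t_0/T$ is exponentially small, and so is $Z(t_0)$. Births in stage $k$ before $t_0$ are negligible in (\ref{sharp}).

\medskip\noindent{\bf 2. Elimination of the buffer.}
In a seeded stage, call the $N$ inherited droplets \emph{main}. In the other stages, the main droplets are those of $b$ born after $t_0$. Fix a new $U$ and a small $\delta$. Stop the process at $u=t/T=U$, or earlier if
\begin{equation}\label{stop}
|\mu-\tilde\mu|+|g-\tilde g|+|T\dot g-\tilde g'|=\delta
\end{equation}
or if the number of main droplets reaches $(2+u_0)T^{-3}$.

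Until the stop, regularity bounds the number of droplets that are neither main nor in the buffer by $e^{-\kappa\Lambda}T^{-3}$. Their contributions to $g$ and $T\dot g$ are exponentially small. By (R1) and (\ref{stop}), statement (D) applies at each successive exhaustion. So for the current set $A$,
\begin{equation}\label{slave}
\mu=\mu_A(c-g)+O(e^{-\kappa\Lambda}).
\end{equation}
Steps 3 and 4 hold up to the stop, and they show that it occurs at $U$.

\medskip\noindent{\bf 3. The period of nucleation.}
Consider a free stage. The function $P(t)=\int_{t_0}^t(t-t')^3J_b\,dt'$ increases and is at most $2u^3$. Let $u\le u_1$, with $u_1$ small. By (\ref{slave}), $\mu-\mu^k=O(P)+O(e^{-\kappa\Lambda})$. Then (A) gives $g=\lambda_bP+O(P^2)+O(e^{-\kappa\Lambda})$. Using (\ref{slave}) again,
\begin{equation}\label{lin}
F_a(\mu)-F_a(\mu^k)=\gamma_aP+O(P^2)+O(e^{-\kappa\Lambda}).
\end{equation}
Put $t=t_0+t_*x$ and $G_\Lambda=\Lambda\gamma_bP$. Then
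\[
G_\Lambda(x)=\int_0^x(x-x')^3\exp\big[-G_\Lambda(x')(1+O(P)+o(1))+o(1)\big]dx' .
\]
Hence $G_\Lambda\le Cx^4$, so $P=O(1/\Lambda)$ for bounded $x$. Gronwall's inequality gives $G_\Lambda\to G$ locally uniformly. The births at $x'\le1/2$ alone give $G_\Lambda\ge\kappa x^3$ for $x\ge1$.

For a quenched channel, (\ref{lin}) now gives
\[
J_a/J_a^k\to e^{-(\gamma_a/\gamma_b)G(x)},\qquad J_a/J_a^k\le Ce^{-\kappa x^3}\quad(u\le u_1).
\]
For $u\ge u_1$ the ratio is exponentially small, provided $\delta$ is chosen small after $u_1$. Dominated convergence yields (\ref{sharp}). For $a=b$ the number is $(1+o(1))T^{-3}$. These births concentrate at $u=0$, because $t_*/T=O(\Lambda^{-1/3})$.

In a seeded stage, the second part of (A), with $r_0\le Ct_0$, gives (\ref{lin}) with $P=Nt^3$. The same argument applies, and the duration is $\int_0^\infty\exp(-\Lambda\gamma_aNt^3)dt$, as in (\ref{table}).

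In a pinned stage $\chi_{A_k}=0$. By (\ref{slave}), $J_a=(1+o(1))J_a^k$ up to the first exhaustion time $u_c$. By (A), $g=\lambda_bu^4/4+o(1)$ there, so $u_c\to u_0$. Just after $u_c$, the derivative of $F_a(\mu_A(c-g))$ in $u$ is close to $\gamma_au_0^3$. For a quenched channel, then, $J_a\le CJ_a^ke^{-\kappa\Lambda(u-u_c)}$ on a fixed interval after $u_c$. Beyond it $J_a/J_a^k$ is exponentially small. Births after $u_c$ number $O(J_a^kT/\Lambda)$, which proves (\ref{sharp}).

In every case the birth times of the main droplets, weighted by $T^3$, converge in distribution to those of the limiting problem. Their number does not cause the stop.

\medskip\noindent{\bf 4. The period of growth.}
The growth law is invariant under the substitution $t\to Tu$, $\nu\to T^3\nu$. The function $g$ and the rescaled droplet trajectories are uniformly Lipschitz in $u$. Take a subsequence along which $g$ and the rescaled stopping time converge. By (\ref{slave}), $\mu$ converges to a Lipschitz function.

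Any limit of main droplet trajectories solves the growth law in this vapor, and leaves zero at its birth time by (\ref{radius}). Such a solution is unique: this follows from (A) at small ages, and from the Lipschitz property of the growth law as long as the size stays positive. So the limit of $g$ solves the limiting problem as long as no droplet disappears.

Suppose this limit agrees with $\tilde g$ up to some $u_2$. Let $\epsilon$ be their largest difference up to $u_2+x$. The two vapors differ by at most $C\epsilon$, since the two smooth branches of (\ref{path}) agree at an exhaustion. Droplets born after $u_2-\sigma$ contribute at most $C(\sigma+x)^3\epsilon$ to the difference, by (A). Older droplets have sizes bounded below, by (R1), and contribute at most $C_\sigma x\epsilon$. Choosing first $\sigma$ and then $x$ small gives $\epsilon=0$. So the limit is the path.

The quantity $T\dot g$ is an integral of a continuous function of the droplets and the vapor. Hence all terms in (\ref{stop}) tend to zero uniformly, and the process reaches $U$.

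At $u=U$ take all droplets of $A_{k+1}$ as the new buffer. Its $E$ tends to $\Psi(U)-W_{A_{k+1}}(c)$, which is small for large $U$ by (\ref{descent}). Exhausted channels have lost their buffer droplets, by (D). So each other channel holds at most its old reserve and its new births. This restores the induction hypothesis. $\square$

\medskip
If the cascade ends at $\mu^k$, no channel is supersaturated there. We may then include all droplets, present and future, in (\ref{E}). Every droplet contributes a nonnegative term, and $\dot E=-D$. Thus $\mu$ stays within $o(1)$ of $\mu^k$ for all later times.

\subsection{Secondary nucleation in a binary mixture}

We compare (E) with the formulas of \cite{K03}. Since $G(x)\sim I(1)x^3$ for large $x$, we have $I(z)\sim\Gamma(4/3)(zI(1))^{-1/3}$ as $z\to0$. At stage $0$ this limit reproduces the initial peak of secondary droplets found there. Formula (\ref{sharp}) holds for every ratio of sensitivities.

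At the next stage the results differ. Let the first droplets be an ideal solution of both components, with equilibrium mole fractions $(y_1,y_2)$. Put $w=(y_2,-y_1)$. Then (\ref{chi}) becomes $\chi=ww^T/(w\cdot Hw)$. The balance $c_i=n_i+My_i$ gives $w\cdot Hw=c_1y_2^2+c_2y_1^2$.

Let $\nu^c=-\Lambda\nabla F_b$, which by the nucleation theorem is the content of the secondary critical embryo. Write $\lambda_b=(\lambda_{b1},\lambda_{b2})$. A regular free stage produces
\begin{equation}\label{binary}
N_b\sim I(1)\,J_b^{3/4}
\left[\frac{c_1y_2^2+c_2y_1^2}{(\nu_1^cy_2-\nu_2^cy_1)(\lambda_{b1}y_2-\lambda_{b2}y_1)}\right]^{1/4}
\end{equation}
droplets, with $J_b$ taken at the plateau. Passive old droplets, as assumed in \cite{K03}, correspond to $\chi={\rm diag}(1/n_i)$. If the secondary droplets consist of the pure first component, the true number is larger by the factor
\[
(c_1/n_1)^{1/4}=(1+M/p_1)^{1/4}.
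\]
Here $p_1,p_2$ are the saturation constants of the first liquid. Since $M\ge c_2-p_2$, the factor can be arbitrarily large.

This case does occur. Take $c_2>p_2$, so that the first liquid is never exhausted, and let its barrier have negative derivatives in both $\mu_i$. Let $F_b=B/\ln^2(n_1/p)$. For small $p$ we have $F_b(\mu^0)>\frac78F_b(\mu^1)$. For large $B$ the first liquid leads stage $0$, and $h_0<\frac18F_b(\mu^1)$. Then $q_b^1>\frac34F_b(\mu^1)$, so stage $1$ is free. Both stages are regular, by the two cases checked above.

In a pinned stage the discrepancy grows with $\Lambda$. Passive old droplets would give a number of order $J_b^{3/4}\Lambda^{-1/4}$, whereas the true number is $u_0J_b^{3/4}$. Here nucleation continues at a constant rate until one of the old phases has evaporated.

\section{The number of nucleation processes}

\begin{itemize}
\item[(F)] {\it A regular cascade has at most $\sum_{j=1}^l\binom Lj$ stages.

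Conversely, let all barriers be $F_a=F(\Delta_a)$, where $F$ is any smooth positive function with $F'<0$ and $F(0+)=\infty$. The classical barrier $F=\Delta^{-2}$ is an example. For every $l$ there is a mixture with $2l-1$ narrow channels of distinct compositions whose cascade is regular and has exactly $2^l-1$ stages. None of these stages is seeded, so each is a separate nucleation burst.}
\end{itemize}

\noindent{\bf Proof.} By (\ref{descent}) the sets $A_1,A_2,\dots$ are distinct. Each has between $1$ and $l$ elements. This gives the upper bound.

For the example we use the matrix of the Klee--Minty cube of linear programming \cite{KM}, in the simple form of \cite{KiM}. We have to arrange that the process starts from pure vapor, that barriers select the long route, and that neither reserves nor intermediate bursts shorten it.

\medskip\noindent{\bf The mixture.}
Channel $j^-$, for $j<l$, is the pure component $j$. The formula of channel $j^+$, for $j\le l$, has one molecule of component $j$ and two of each component $i>j$. These channels form \emph{level} $j$. Put
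\[
x_j=\ln(n_j/c_j),\qquad z_j=3^{-j}+x_j+\dots+x_l,\qquad z_{l+1}=3^{-l-1}.
\]
Let $d_j=2^jd$, where $d>0$ is small depending on $l$. Choose the saturation constants so that
\[
\Delta_{j^\pm}=z_j\pm w_j,\qquad w_j=z_{j+1}+d_j .
\]
Finally take $c_j=\varepsilon^{l-j}$. With $m_j^\pm=M_{j^\pm}/c_j$ and $m_l^-=0$, the balance reads
\begin{equation}\label{bal}
e^{x_j}+m_j^-+m_j^++2\sum_{i<j}\varepsilon^{j-i}m_i^+=1 .
\end{equation}
We first follow these equations at $\varepsilon=0$.

\medskip\noindent{\bf The plateaus.}
Call a level \emph{occupied} if one of its channels is in $A_k$. Call it \emph{open} if $z_j>0$ and \emph{closed} if $z_j<0$. We show by induction that the occupied levels are $1,\dots,j_0$, each with one channel, and that level $j_0$ is closed. Initially $j_0=0$.

At such a plateau $z_j=3^{-j}$ for $j>j_0$. For $j\le j_0$, saturation gives
\begin{equation}\label{amp}
|z_j|=|w_j|=|z_{j+1}|+d_j\,{\rm sign}\,z_{j+1}=3^{-j_0-1}+O(d).
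\end{equation}
The amounts $1-e^{x_j}$ are positive. Indeed, $x_j=z_j-z_{j+1}-2\cdot3^{-j-1}$. This is negative for $j<j_0$ by (\ref{amp}), and for $j=j_0$ because $z_{j_0}<0<z_{j_0+1}$.

The absent channel of an occupied level has $\Delta=2z_j\ne0$. At an unoccupied level all channels are supersaturated, and the largest value is $\Delta_{j^+}=\frac43\,3^{-j}+d_j$. These values decrease with $j$, and by (\ref{amp}) they are below the value of any open occupied level. For two open occupied levels $j<j'$, (\ref{amp}) gives
\[
z_j-z_{j'}\ge d_{j'-1}-\sum_{i<j'-1}d_i>0 .
\]
Thus the lowest barrier belongs to a single channel $b$ of the \emph{lowest open level}. Call that level $i$. Initially $\Delta_b\ge2|w_i|$.

\medskip\noindent{\bf The paths.}
Let $b$ be the leader. If level $i$ is occupied, $b$ first replaces its partner at constant vapor. By (\ref{bal}), the partner's amount falls to zero with slope $-1$ in the amount of $b$. Then $z_i$ decreases to $-|w_i|$, where $\Delta_b$ vanishes with nonzero slope. If the level is unoccupied, only this second part occurs.

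Higher levels do not change. Each lower level keeps its channel, so $z_j=\pm(z_{j+1}+d_j)$ with a fixed sign. Hence $z_j$ and $x_j$ are affine in $z_i$, and $z_j$ has opposite signs at the two ends of the path. Level $i$ closes and all lower levels open. The new plateau has the stated form. The amounts at lower levels are positive at both ends of the path, hence throughout.

For $j<i$ the largest value of $z_j$ is its final one. By (\ref{amp}) it is at most
\[
|w_i|-d_{i-1}+\sum_{j'<i-1}d_{j'}<|w_i| .
\]
So the absent channels of lower levels stay below the initial value of $\Delta_b$. The partner's $\Delta$ does not increase, and higher levels are constant. Therefore $f_a^k>4h_k$ for all $a\ne b$.

\medskip\noindent{\bf The reserves.}
Let $a$ be supersaturated at $\mu^{k+1}$. If its level is above $i$, its barrier was constant on the path. If its level is below $i$, then $q_a^k=\infty$ and its barrier was nonincreasing. By induction, in both cases
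\[
q_a^{k+1}=F_a(\mu^{k+1})-h_k>\tfrac34F_a(\mu^{k+1}).
\]
So no reserve attains the minimum (\ref{h}). The next leader is again the channel with the lowest barrier.

Write $0$ for an open level and $1$ for a closed one. Each stage changes the lowest $0$ to $1$ and resets all lower digits. This is binary counting, and it ends after $2^l-1$ stages.

\medskip\noindent{\bf Positive $\varepsilon$.}
Parametrize each piece of each path by the scaled amount of the leader. At $\varepsilon=0$ the saturation conditions and (\ref{bal}) are solved uniquely from level $l$ downwards, so their Jacobian is invertible. There are finitely many pieces, their ends are simple zeros, and all the inequalities used are strict. By the implicit function theorem, the same sequence and the same inequalities hold for small $\varepsilon>0$. All equilibria are nondegenerate, since they contain at most one channel per level.

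It remains to check that leaders are quenched. By (\ref{narrow}), it suffices that $\Delta_b$ is not constant on the set where the buffer channels are saturated. If the partner is absent, $z_i$ is a free coordinate on that set. If the partner is present and $j_0<l$, then $\Delta_b=\pm2z_{j_0+1}+{\rm const}$ there, and $z_{j_0+1}$ is free. If $j_0=l$, the stage is pinned, and the condition concerns only the path after the partner is exhausted. So every stage is regular. $\square$

\medskip
We fix such an $\varepsilon$ and let $\Lambda\to\infty$. By (E), solutions of the kinetic equations go through all $2^l-1$ bursts, and each burst forms a nonvanishing amount of its phase. For $l=2$ the order is $1^+,2^+,1^-$, which already exceeds the bound asserted in \cite{K03}. For $l=3$ it is
\[
1^+,\ 2^+,\ 1^-,\ 3^+,\ 1^+,\ 2^-,\ 1^- .
\]
For $l\ge2$, channel $1^+$ nucleates and evaporates $2^{l-2}$ times, although the system is closed and its free energy only decreases.

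\section{Discussion}

The new results are the following.
\begin{itemize}
\item A regular condensation process with any number of components and channels is described through all its stages. The droplet numbers and durations (\ref{table}), (\ref{sharp}) are asymptotically exact.
\item Old droplets hold the vapor at partial equilibrium with exponentially small error, even through the disappearance of a phase. Their response enters the droplet number through (\ref{chi}) and corrects the theory of secondary nucleation by an unbounded factor.
\item The number of components bounds the number of phases on a plateau, but not the number of bursts. With $2l-1$ channels, the longest regular cascade has at least $2^l-1$ and fewer than $4^l$ stages.
\end{itemize}

Each stage adds a violated constraint $\Delta_b\le0$ and drops constraints whose multipliers $M_a$ reach zero. This is the pattern of the dual active set method in optimization \cite{GI}, which explains why the Klee--Minty matrix appears.

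The theory has definite limits. Regularity is more than the absence of accidental equalities. If some barrier falls below $4h_k$ along a path, a burst can begin in a changing vapor, and that case is not covered. For a channel that is not quenched we obtain only the exponent (\ref{log}).

Coalescence is absent from the model. By the usual estimate it begins at times of order $T_0^2$, so later stages of a real system would need a treatment of curvature. The long cascade does not depend on such late times: with $F=1+\eta\Delta^{-2}$ and small $\eta$, all exponents in (F) satisfy $h_k<2h_0$. The example is constructed, however, and it says nothing about the typical length of a cascade.

Formula (\ref{binary}) is the simplest prediction to test. When the secondary droplets are pure, their number at fixed vapor densities should grow as the fourth root of the total quantity of their component, including the part dissolved in the primary droplets.

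\end{document}
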